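\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\rr{{\bf R}}
\def\cp{{\bf CP}}
\def\calh{\mathcal{H}}
\def\calo{\mathcal{O}}
\def\cals{\mathcal{S}}
\def\calt{\mathcal{T}}
\def\cale{\mathcal{E}}
\def\calr{\mathcal{R}}
\def\calx{\mathcal{X}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Arf}{Arf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Knots with doubly slice Bing doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the topological category, a knot $K$ is doubly slice if and only if any one of its iterated Bing doubles is doubly slice. The same holds for every satellite of an unlink whose axis is nontrivial and not a proper power. We also show that $K$ is slice if and only if such a satellite bounds slice disks satisfying two conditions on the fundamental group.
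\end{abstract}

\maketitle

The Bing double $B(K)$ of a knot $K \subset S^3$ is obtained from the Borromean rings by deleting one component and tying the strands that passed through it into $K$, without twisting. Repeated doubling of every component gives the iterated Bing doubles $B_n(K)$, which have $2^n$ components.

We work in the topological locally flat category. A link is {\it slice} if its components bound disjoint disks in $B^4$. It is {\it doubly slice} if it is the transverse intersection of $S^3$ with a trivial link of 2--spheres in $S^4$, each sphere contributing one component. For links this is also called {\it strongly doubly slice}; see~\cite{ConOrs, JKK}.

If $K$ is slice then so is $B_n(K)$. The central question about Bing doubles, stated for instance in~\cite{Cim}, is whether the converse holds. The published results in this direction show that invariants of $K$ vanish. Harvey~\cite{Har} and Teichner treated the integral of the signature function, and Cha~\cite{Cha} the signature function itself. Cimasoni~\cite{Cim} showed that $K$ is algebraically slice when $B(K)$ is boundary slice. Cha, Livingston and Ruberman~\cite{CLR} removed the boundary hypothesis, and Cha and Kim~\cite{ChaKim} extended their theorem to all $B_n(K)$. Cochran, Harvey and Leidy~\cite{CHL} found higher order signature obstructions. None of these arguments produces a disk bounded by $K$. Here we construct such disks, and we answer the question for double sliceness.

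\begin{theorem}\label{mainthm}
Let $K$ be a knot and let $n \ge 1$. Then $B_n(K)$ is doubly slice if and only if $K$ is doubly slice.
\end{theorem}

The result holds well beyond Bing doubles. A {\it pattern} $P$ will consist of an $m$--component unlink $O$ and a curve $\eta \subset S^3 - O$, the {\it axis}, which is unknotted in $S^3$. Tying the strands of $O$ that pass through $\eta$ into $K$ gives a link $P(K)$. We regard $\eta$ as an element of the free group $F = \pi_1(S^3 - O)$, and call $P$ {\it root-free} if $\eta \ne 1$ and $\eta$ is not a proper power.

\begin{theorem}\label{satthm}
If $P$ is root-free, then $P(K)$ is doubly slice if and only if $K$ is doubly slice.
\end{theorem}

Some hypothesis on $\eta$ is needed. The Whitehead pattern has $\eta = 1$, and every untwisted Whitehead double is doubly slice by Freedman's theorem on knots with trivial Alexander polynomial.

For slice links we obtain an exact criterion. Let $M$ be the 0--surgery on $P(K)$. Collapsing the exterior of $K$ to a solid torus gives an epimorphism $c\colon \pi_1(M) \to F$, which takes the meridian $\mu$ of $K$ to $\eta$.

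\begin{theorem}\label{slicethm}
Let $P$ be root-free. Then $K$ is slice if and only if $P(K)$ bounds slice disks whose exterior $W$ has the following properties.
\begin{enumerate}
\item The map $c$ extends to $\pi_1(W)$.
\item The induced map $\pi_1(W)/\nc{\mu} \to F/\nc{\eta}$ is an isomorphism.
\end{enumerate}
\end{theorem}

Condition (1) is the group theoretic form of Cimasoni's boundary hypothesis. We are not able to remove condition (2), so we do not settle the original question for arbitrary slice disks. The final section describes what remains.

As in~\cite{CLR}, we pass to a covering space, but ours is infinite. From the disks for $P(K)$ we build a closed 4--manifold that contains the 0--trace of $K$ and has fundamental group $F/\nc{\eta}$. We then move one lift of the trace from the universal cover into $S^4$. Lifting to a universal cover that embeds in a sphere is an idea used by Boden and Nagel~\cite{BodNag}, and trace embeddings were used for patterns of winding number one by Cochran, Davis and Ray~\cite{CDR}. The difficulty here is that $F/\nc{\eta}$ usually contains a nonabelian free group. For such groups the disk embedding theorem is unavailable, and a counterexample has been announced~\cite{Ope}. In the spirit of controlled topology, we confine the surgery to a region far from the chosen lift, where the only group that is seen is infinite cyclic.

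\section{Review of one-relator groups and 4--manifolds}\label{reviewsection}

Fix a root-free pattern $P$ and put $G = F/\nc{\eta}$. Let $Y$ be the 2--complex with $m$ 1--cells and one 2--cell attached along $\eta$. Let $\wt Y$ be its universal cover and let $\Theta$ be the 1--skeleton of $\wt Y$. The 2--cells of $\wt Y$ are indexed by $G$. The first statement below is due to Lyndon~\cite{Lyn} and the second to Cohen and Lyndon~\cite{CohLyn}.

\begin{theorem}\label{onerelthm}
The complex $\wt Y$ is contractible. The boundaries of its 2--cells, joined to the base point by suitable paths, form a free basis $\{\eta_g\}_{g \in G}$ of $\pi_1(\Theta) = \nc{\eta}$.
\end{theorem}

In particular $G$ is torsion free and $H_4(G) = 0$. The next statement is a case of Kreck's stable classification~\cite[Theorem C]{Kre}; see also~\cite{HKT}.

\begin{theorem}\label{stablethm}
Let $X$ and $X_0$ be closed spin 4--manifolds with fundamental group $G$, signature zero, and the same Euler characteristic.
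\begin{enumerate}
\item For $Q = \cp^2 \# \overline{\cp}{}^2$ and some $k$, we have $X \# kQ \cong X_0 \# kQ$.
\item If $X$ and $X_0$ are spin bordant over $Y$, the same is true for $Q = S^2 \times S^2$.
\end{enumerate}
\end{theorem}

For (1), note that the Kirby--Siebenmann invariants vanish by Rochlin's theorem. Since $H_4(G) = 0$, the two manifolds are bordant over $Y$ as oriented manifolds. Kreck's theorem applies after adding one copy of $Q$, and $Q \# (S^2 \times S^2) \cong Q \# Q$.

We use the sphere embedding theorem in the following form, in which $\lambda$ is the equivariant intersection number.

\begin{theorem}\label{spherethm}
Let $\calo$ be a connected open subset of an oriented 4--manifold $Z$, and suppose that $\pi_1(\calo) \to \pi_1(Z)$ has cyclic image. Let $f_1, \dots, f_q, g_1, \dots, g_q$ be maps $S^2 \to \calo$ with
$$\lambda(f_i,f_j) = \lambda(g_i,g_j) = 0, \qquad \lambda(f_i,g_j) = \delta_{ij}$$
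in $\zz[\pi_1(\calo)]$. Then the $f_i$ are homotopic in $Z$ to disjoint embedded spheres that have trivial normal bundles and geometrically dual immersed spheres.
\end{theorem}

\begin{proof}
When $\pi_1(Z)$ is good this is~\cite[Theorem B]{PRT}; see also~\cite[Section 5.1]{FQ}. The same proof applies here. It first makes the $f_i$ and $g_i$ geometrically dual, and then builds disjoint capped gropes in the complement of the $f_i$. These steps use only the intersection numbers, so they can be done in $\calo$. Goodness is then used once, to find in each capped grope an immersed disk whose double point loops die in $\pi_1(Z - \bigcup f_i) = \pi_1(Z)$. For this it suffices that the image of the fundamental group of the capped grope be good, and here that image is cyclic. The remaining steps take place in $Z$ and need no hypothesis on $\pi_1(Z)$.
\end{proof}

We also use two theorems of Freedman~\cite{FQ}: a homotopy 4--sphere is $S^4$, and a 2--knot with infinite cyclic group is trivial.

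\section{Fillings and the knot trace}\label{fillingsection}

Let $E(K)$ be the exterior of $K$, with meridian $\mu$ and longitude $\ell$. Let $\calh \cong \natural^m (S^1 \times B^3)$ be the exterior of the standard disks for $O$ in $B^4$. Then
$$M = (\partial \calh - \Int \nu(\eta)) \cup E(K),$$
where $\mu$ is glued to the longitude of $\eta$ and $\ell$ to its meridian. Since $\mu$ normally generates $\pi_1(E(K))$, the map $c$ identifies $\pi_1(M)/\nc{\mu}$ with $G$.

\begin{definition}
A compact connected oriented 4--manifold $W$ with boundary $M$ is an {\it admissible filling} if $H_1(M) \to H_1(W)$ is an isomorphism, $H_2(W) = 0$, and conditions (1) and (2) of Theorem~\ref{slicethm} hold.
\end{definition}

Let $N$ be the {\it trace} of $K$, obtained from $B^4$ by adding a 0--framed 2--handle. Its boundary is $M_K = E(K) \cup T_K$, where $T_K$ is the surgery solid torus. If $N$ embeds in $S^4$, then the complement of its 0--handle is a 4--ball, and the core of its 2--handle is a slice disk for $K$. The exterior of this disk is $S^4 - \Int N$.

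Glue $N$ to $\calh$ by identifying $T_K$ with $\nu(\eta)$, matching $\mu$ and $\ell$ as above. The result $\calh^+$ has boundary $M$ and fundamental group $G$. For an admissible filling $W$ we form the closed manifold
$$X = W \cup_M \calh^+.$$

\begin{lemma}\label{Xlemma}
The manifold $X$ is spin, has fundamental group $G$ and signature zero, and $\chi(X) = 2\chi(Y)$.
\end{lemma}

\begin{proof}
By van Kampen's theorem $\pi_1(X) = \pi_1(W)/\nc{\mu} = G$. We have $\chi(W) = 1-m$ and $\chi(\calh^+) = 3-m$, so $\chi(X) = 4-2m = 2\chi(Y)$.

Give $\calh$ the spin structure of $B^4$. It agrees on $T_K$ with the spin structure of $N$, because the framed core of $T_K$ bounds a framed disk both in $B^4$ and in $N$. Thus $\calh^+$ is spin. The homology conditions imply that every spin structure on $M$ extends over $W$, so $X$ is spin. Finally $b_2(X) = 2b_2(G) \le 2$, and an even unimodular form of rank at most two has signature zero.
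\end{proof}

From now on a tilde denotes a cover with deck group $G$. The trace has disjoint lifts $N_g \subset \wt X$, for $g \in G$. We identify $N$ with $N_1$ and put
$$Z = \wt X - \Int N, \qquad \Gamma = \pi_1(Z), \qquad \calh' = \wt\calh \cup \bigcup_{g \ne 1} N_g \subset Z.$$
Attaching $N_g$ to $\wt\calh$ kills $\eta_g$. By Theorem~\ref{onerelthm}, therefore,
\begin{equation}\label{cyclic}
\pi_1(\calh') \text{ is infinite cyclic, generated by } \mu.
\end{equation}

Our main construction turns $Z$ into a slice disk exterior while retaining any finite number of the relations in $\Gamma$. We prove it in Section~\ref{proofsection}.

\begin{theorem}\label{keythm}
Let $W$ be an admissible filling. Then $\pi_1(M_K) \to \Gamma$ factors through an epimorphism $\Pi \to \Gamma$, with $\Pi$ finitely generated, that has the following property. For each finite subset $\calr$ of the kernel of $\Pi \to \Gamma$, there is a slice disk for $K$, with exterior $V$, and an epimorphism $\Pi \to \pi_1(V)$ that kills $\calr$ and commutes with the maps from $\pi_1(M_K)$.
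\end{theorem}

\section{Proofs of Theorems~\ref{mainthm} and~\ref{satthm}: double sliceness}

A double slicing of $P(K)$ gives an embedding of $M$ in $\#^m (S^1 \times S^3)$, but the induced map on fundamental groups need not be onto. We first correct this.

\begin{lemma}\label{embedlemma}
If $P(K)$ is doubly slice, then $M$ embeds in $U = \#^m (S^1 \times S^3)$ so that $\pi_1(M) \to \pi_1(U)$ is identified with $c$. It separates $U$ into two admissible fillings $W_+$ and $W_-$.
\end{lemma}

\begin{proof}
Surgery on the trivial link of 2--spheres gives a manifold $U_0 \cong \#^m (S^1 \times S^3)$ containing $M$. The map $j\colon \pi_1(M) \to \pi_1(U_0)$ is an isomorphism on $H_1$. By Stallings' theorem~\cite{Sta}, both $j$ and $c$ induce isomorphisms on all lower central quotients. Free groups are residually nilpotent, so both maps have as kernel the intersection of the lower central series of $\pi_1(M)$. Hence $j = \iota \circ c$ with $\iota$ injective.

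The manifold $U_0$ is the double of a 1--handlebody. Its cover with group $\iota(F)$ is the double of a possibly infinite 1--handlebody, and $M$ lifts to this cover. The lift lies in the double $U$ of a compact subhandlebody that carries the whole fundamental group. This is the required embedding.

The class in $H^1(U)$ dual to $M$ restricts to zero on $M$. It is therefore zero, and $M$ separates, say $U = W_+ \cup_M W_-$. In the Mayer--Vietoris sequence the map $H_3(U) \to H_2(M)$ is Poincar\'e dual to the isomorphism $H^1(U) \to H^1(M)$, and $H_2(U) = 0$. It follows that $H_2(W_\pm) = 0$ and $H_1(W_+) \oplus H_1(W_-) \cong \zz^{2m}$. Each $H_1(W_\pm)$ contains $H_1(M) = \zz^m$ as a summand, so it equals $H_1(M)$.

The inclusions $W_\pm \subset U$ give condition (1). For condition (2), observe that $G = \pi_1(U)/\nc{\mu}$ is the pushout of the groups $\pi_1(W_\pm)/\nc{\mu}$ over $\pi_1(M)/\nc{\mu} = G$. The resulting map $G \to G$ is the identity. The pushout is thus an amalgamated product equal to its amalgamated subgroup, and so both factors are $G$.
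\end{proof}

\noindent{\bf Proof of Theorem~\ref{satthm}}

\begin{proof}
Suppose that $P(K)$ is doubly slice. Take $W_\pm$ as in Lemma~\ref{embedlemma}, with associated manifolds $Z_\pm$ and groups $\Gamma_\pm$ and $\Pi_\pm$. We claim that the pushout of $\Gamma_+$ and $\Gamma_-$ over $\pi_1(M_K)$ is cyclic.

Let $\calh'' = \calh' \cup \partial N$. By~\eqref{cyclic}, $\pi_1(\calh'') = \pi_1(M_K)$. We have $Z_\pm = \wt W_\pm \cup_{\wt M} \calh''$, so the pushout is the fundamental group of $\wt U \cup_{\wt M} \calh''$. Because $c$ is onto, so is $\pi_1(\wt M) \to \pi_1(\wt U)$. The pushout is therefore generated by $\pi_1(\calh'')$, and hence by the fundamental group of $E(K) \subset \partial N$. But this copy of $E(K)$ lies in $\wt M$, and its image in $\pi_1(\wt U) \subset F$ is generated by $\eta$. This proves the claim.

The pushout of $\Pi_+$ and $\Pi_-$ over $\pi_1(M_K)$ is finitely generated. It becomes cyclic when the kernels of the maps $\Pi_\pm \to \Gamma_\pm$ are killed. Cyclic groups are finitely presented, so it is enough to kill finite subsets $\calr_\pm$ of these kernels. Theorem~\ref{keythm} now gives two slice disks for $K$, with exteriors $V_\pm$, such that $\pi_1(V_+ \cup_{M_K} V_-)$ is cyclic. The union of the disks is a 2--knot with exterior $V_+ \cup_{E(K)} V_-$. This space has the same fundamental group, since $\pi_1(E(K)) \to \pi_1(M_K)$ is onto. The 2--knot is thus trivial, and $K$ is doubly slice.

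Conversely, suppose that $K$ is a cross-section of a trivial 2--knot. By uniqueness of normal bundles, the exterior of this 2--knot can be identified with $B^3 \times S^1$ so that $\partial E(K)$ is the boundary of the equatorial $D^2 \times S^1$, with $\ell = \partial D^2 \times \{*\}$ and $\mu = \{*\} \times S^1$. Now take a trivial link of 2--spheres that meets $S^3$ in $O$. The axis $\eta$ has a neighborhood $B^3 \times S^1$ in $S^4$ that misses these spheres and meets $S^3$ in $D^2 \times S^1 = \nu(\eta)$. Inside this neighborhood, replace $D^2 \times S^1$ by $E(K)$. We obtain a locally flat 3--sphere that meets the trivial link in $P(K)$. It is standard by the Schoenflies theorem, so $P(K)$ is doubly slice.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{mainthm}}

\begin{proof}
We have $B_n(K) = P(K)$, where $O$ has $m = 2^n$ components and $\eta$ is the iterated commutator $[x_1,x_2]$, $[[x_1,x_2],[x_3,x_4]]$, and so on. The lowest nonconstant terms in the Magnus expansion of $\eta$ have degree $m$, and $X_1 X_2 \cdots X_m$ occurs among them with coefficient $\pm 1$. For a $k$-th power, all coefficients of the lowest nonconstant terms are divisible by $k$. Thus $P$ is root-free and Theorem~\ref{satthm} applies.
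\end{proof}

\section{Proof of Theorem~\ref{slicethm}: sliceness}

\begin{proof}
By Alexander duality, a slice disk exterior that satisfies (1) and (2) is an admissible filling. Theorem~\ref{keythm} then shows that $K$ is slice.

Conversely, let $V$ be the exterior of a slice disk for $K$. Glue $V$ to $B^4$ by identifying $T_K \subset \partial V$ with $\nu(\eta)$. Since $\eta$ is unknotted, this restores the tubular neighborhood of the disk, and the union is a 4--ball. In it, the standard disks for $O$ become slice disks for $P(K)$, with exterior $W = \calh \cup V$. The group $\pi_1(W)$ is obtained from $F * \pi_1(V)$ by setting $\eta = \mu$. Abelianizing $\pi_1(V)$ gives (1), and (2) holds because $\mu$ normally generates $\pi_1(V)$.
\end{proof}

Conditions (1) and (2) are automatic when $\pi_1(M) \to \pi_1(W)$ is onto. In that case Stallings' theorem places the kernel of this map inside the kernel of $c$, which gives (1). Then $G \to \pi_1(W)/\nc{\mu}$ is onto and has a left inverse, which gives (2).

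\section{Proof of Theorem~\ref{keythm}}\label{proofsection}

If $G$ is trivial, then $X$ is a homotopy sphere and we take $V = Z$ and $\Pi = \Gamma$. So assume that $G$ is infinite.

Let $h$ be the 4--manifold obtained from $\calh$ by adding a 0--framed 2--handle along $\eta$, so that $h \simeq Y$. Let $X_0$ be the double of $h$. It is the spin boundary of $h \times I$, and $\chi(X_0) = 2\chi(Y)$. Let $Q$ be $\cp^2 \# \overline{\cp}{}^2$ or $S^2 \times S^2$, and suppose we are given a homeomorphism
\begin{equation}\label{stable}
\calx = X \# kQ \cong X_0 \# kQ.
\end{equation}
The sums are formed in the interior of $W \subset X$ and in the second copy of $h \subset X_0$. Steps 1--4 apply to either choice of $Q$. In Step 5 we use the first choice to show that the second is available, and in Step 6 we finish the proof with the second.

\subsection*{Step 1: two bases}
The cover $\wt\calx$ contains two infinite families of punctured copies of $Q$. Those that come from $X_0$ will be called {\it $A$--summands}, and those that come from $X$ will be called {\it $B$--summands}. Each summand contains two standard spheres. Denote the spheres in the $A$--summands by $a_i$ and those in the $B$--summands by $b_j$. Their intersection matrices $J$ and $J'$ are block diagonal, with square the identity. Write $a_i^* = \sum_{i'} J_{ii'} a_{i'}$, and define $b_j^*$ similarly.

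For all $x, y \in H_2(\wt\calx)$ we claim that
\begin{equation}\label{parseval}
x \cdot y = \sum_i (x \cdot a_i)(a_i^* \cdot y) = \sum_j (x \cdot b_j)(b_j^* \cdot y).
\end{equation}
The intersection pairing of $\wt X_0$ is zero, since $\wt X_0$ bounds the contractible manifold $\wt h \times I$. Hence the $a_i$ form a basis of $H_2(\wt\calx)$ modulo its radical. This gives the first equality, and shows that the quotient is a free $\zz G$--module of rank $2k$. The $b_j$ span a free submodule of rank $2k$ on which the form is nonsingular. The square matrix over $\zz G$ that expresses the $b_j$ in terms of the $a_i$ therefore has a one-sided inverse. By Kaplansky's theorem~\cite{Mon} it is invertible. So the $b_j$ also form a basis modulo the radical, and the second equality follows.

Let $Z' = \wt\calx - \Int N$. Then $\pi_1(Z') = \Gamma$. The generator of $H_2(N)$ is orthogonal to every $b_j$, and so by~\eqref{parseval} to every class. The exact sequence of the pair $(\wt\calx, Z')$ now shows that $H_1(Z') = \zz$, generated by $\mu$.

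\subsection*{Step 2: loops far from the trace}
Lift a geodesic metric on $\calx$ to $\wt\calx$, and write $|x|$ for the distance from $x$ to $N$. Let $d$ exceed the diameter of every summand.

\begin{lemma}\label{farlemma}
There are connected open sets $\calo_1 \subset \calo_0 \subset \Int Z'$ and a number $\rho$ with the following properties.
\begin{enumerate}
\item The image of $\pi_1(\calo_0)$ in $\Gamma$ is generated by $\mu$. The image of $\pi_1(\calo_1)$ in $\pi_1(\calo_0)$ is generated by an element $t$ that maps to $\mu$.
\item For $i = 0,1$, each $B$--summand is contained in $\calo_i$ or is disjoint from it.
\item The set $\{|x| > \rho\}$ lies in $\calo_1$, and every loop in that set of diameter at most $6d$ is null-homotopic in $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ acts cocompactly, $\wt\calh^+$ is connected, and $\wt\calx$ is simply connected. So every point lies within a fixed distance of $\Int \wt\calh^+$. For the same reasons, given $e$ there is an $e'$ such that
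\begin{itemize}
\item two points of $\Int\wt\calh^+$ at distance at most $e$ are joined by a path in $\Int\wt\calh^+$ of diameter at most $e'$;
\item every loop of diameter at most $e$ bounds a singular disk of diameter at most $e'$.
\end{itemize}

Choose disjoint small open neighborhoods of the $B$--summands in $\Int \wt W \# (\text{summands})$, that is, away from $\wt\calh^+$. For $s \ge 0$, let $F_s$ be the union of $\{|x| > s\}$ with the neighborhoods of those $B$--summands that meet it. Let $\calo(s)$ be the component of $\Int\calh' \cup F_s$ that contains $\Int\calh'$.

We claim that for each $s$ there is an $s' > s$ such that every loop in $\calo(s')$, based in $\Int\calh'$, is homotopic in $\calo(s)$ to a loop in $\Int\calh'$. Divide the loop into arcs, each of which either lies in $\Int\calh'$ or lies in $F_{s'}$ and has diameter at most one. Join each division point to $\Int\wt\calh^+$ by a path of bounded length, using the constant path if the point is already there. An arc of the second kind, together with these paths at its ends, is homotopic to a path in $\Int\wt\calh^+$ by a homotopy of bounded diameter. The bounds do not depend on $s'$. If $s'$ is large, all of these homotopies stay in $\{|x| > s\}$, and the new paths lie in $\Int\calh'$. This proves the claim.

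Apply the claim to $s = 0$ to get $s_0$, and then to $s_0$ to get $s_1$. Put $\calo_i = \calo(s_i)$. Property (1) follows from~\eqref{cyclic}, property (2) holds by construction, and (3) holds for all large $\rho$.
\end{proof}

Let $\Lambda = \zz[t,t^{-1}]$. By (1), the intersection numbers of spheres in $\calo_1$, taken in $\zz[\pi_1(\calo_0)]$, lie in $\Lambda$. They can be computed in the infinite cyclic cover of $Z'$.

\subsection*{Step 3: changing from one basis to the other}
Fix $r > \rho + 10d$. Let $\cals$ be the set of $B$--summands that meet $\{|x| \le r\}$. Let $\calt$ be a finite set of $A$--summands that includes all those meeting $\{|x| \le r+d\}$. Let $\calt_0 \subset \calt$ consist of the summands that are not contained in $\{|x| \le r\}$. We write $i \in \calt$ if $a_i$ lies in a summand in $\calt$, and similarly for the other sets. Note that
\begin{itemize}
\item an $A$--summand outside $\calt$ meets no summand in $\cals$;
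\item an $A$--summand in $\calt - \calt_0$ meets no $B$--summand outside $\cals$.
\end{itemize}

Form $X_1$ from $\wt\calx$ by replacing with 4--balls the $B$--summands in $\cals$ and the $A$--summands outside $\calt$. Thus $X_1$ is obtained from $\wt X_0$ by adding the finitely many summands in $\calt$ and then removing those in $\cals$. It contains $N$, and $\pi_1(X_1 - \Int N) = \Gamma$. By Lemma~\ref{farlemma}, the sets $\calo_i$ give open subsets of $X_1$ with the same fundamental groups, for which we keep the same names. Put $q = |\calt| - |\cals|$.

\begin{lemma}\label{latticelemma}
There are $2q$ maps of $S^2$ into $\calo_1 \subset X_1$ whose intersection form $\cale$ over $\Lambda$ is nonsingular and has signature zero at $t = 1$. If $Q = S^2 \times S^2$, then $\cale$ is even.
\end{lemma}

\begin{proof}
Join each summand lying in $\{|x| > \rho\}$ to the base point by a path in $\calo_1$, and use this path for both of its spheres.

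First we show that~\eqref{parseval} holds for the $\Lambda$--valued pairing $\lambda$ when $x$ and $y$ are among the spheres $a_i$ and $b_j$ that lie at distance more than $r - 3d$ from $N$. Only summands that meet both $x$ and $y$ contribute to the sums. If $x$ and $y$ are more than $d$ apart, every term is zero. Otherwise $x$, $y$ and all these summands lie in a metric ball of radius $3d$. By Lemma~\ref{farlemma}~(3), this ball lifts to the infinite cyclic cover of $Z'$. If all the spheres are lifted into one lift of the ball, the identity to be proved is~\eqref{parseval} itself. Changing the lift of a summand does not change the corresponding terms. Changing the lift of $x$ or $y$ multiplies all three expressions by the same power of $t$. This proves the assertion.

Consider the matrix $\Psi = (\lambda(a_i,b_j))$, where $i \notin \calt - \calt_0$ and $j \notin \cals$. It has finitely many nonzero entries in each row and column. Let $\Psi^*$ be its conjugate transpose, and restrict $J$ and $J'$ to these indices. The first equality in~\eqref{parseval}, applied to pairs of spheres $b_j$ with $j \notin \cals$, says that $\Psi^* J \Psi = J'$. Hence $\Phi = \Psi J' \Psi^*$ satisfies
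$$\Phi J \Phi = \Phi.$$
The second equality in~\eqref{parseval} gives
\begin{equation}\label{gram}
\Phi_{ii'} = \sum_{j \notin \cals} \lambda(a_i,b_j)\lambda(b_j^*,a_{i'})
= \lambda(a_i,a_{i'}) - \sum_{j \in \cals} \lambda(a_i,b_j)\lambda(b_j^*,a_{i'}).
\end{equation}
If $i \notin \calt$, the last sum is zero. So $\Phi$ is the block sum of a finite matrix $\Phi_0$, indexed by $\calt_0$, and a part of $J$. With $J_0$ the block of $J$ indexed by $\calt_0$, we obtain $\Phi_0 J_0 \Phi_0 = \Phi_0$.

Let $\kappa\colon \wt\calx \to X_1$ collapse each removed summand onto the ball that replaces it. For $i \in \calt_0$, let $e_i = \kappa(a_i)$, a sphere in $\calo_1$. On homology, $\kappa$ is orthogonal projection away from the removed summands. By~\eqref{gram}, the intersection matrix of the $e_i$ is therefore $\Phi_0$.

Let $p = \Phi_0 J_0$ act on row vectors over $\Lambda$. It is idempotent, and it is self-adjoint for the nonsingular form $J_0$. Its image $\cale$ is thus an orthogonal summand, and $J_0$ is nonsingular on $\cale$. The module $\cale$ is projective, hence free~\cite{Swa}. For $u, v \in \cale$ we have
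$$u J_0 v^* = u p J_0 v^* = u \Phi_0 v^*.$$
So the spheres $\sum u_i e_i$, for $u$ in a basis of $\cale$, have intersection form $(\cale, J_0)$. This form is even if $J_0$ is.

It remains to find the rank and signature, for which we set $t = 1$. Then $\cale$ becomes the form $\Phi_0$ modulo its radical. Work in $H_2(\wt\calx)$ modulo its radical. By~\eqref{parseval}, the span of the $b_j$ with $j \in \cals$ lies in the span of the $a_i$ with $i \in \calt$. Its orthogonal complement there has rank $2q$ and signature zero, and is generated by the projections of the $a_i$. These projections vanish for $i \in \calt - \calt_0$, and the others have intersection matrix $\Phi_0$. This completes the proof.
\end{proof}

Enlarging $\calt$ by one summand replaces $\cale$ by its sum with the form of $Q$.

\subsection*{Step 4: closing up}
Give $\wt X_0$ the handle decomposition formed by the handles of $\wt h$ and their duals. Map $\wt Y$ into $X_1$ as the spine of $\wt h$, followed by $\kappa$, and perturb the map so that $\Theta$ misses $N$. Only finitely many 2--cells meet $N$. Let $D \subset G$ be the set of their indices.

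Choose a compact connected subhandlebody of $\wt X_0$ so large that the changes producing $X_1$ take place in its interior. Let $C_0 \subset X_1$ be the corresponding submanifold. We may assume that its interior contains $N$ and the based loops $\eta_g$ for $g \in D$. Define
$$\Pi = \pi_1(C_0 - \Int N).$$
This group is finitely generated and receives a map from $\pi_1(M_K)$. The manifold $X_1$ is built from $C_0$ by adding handles, and the 0-- and 1--handles among them are cells of $\Theta$. So $\Gamma$ is generated by the images of $\Pi$ and $\pi_1(\Theta)$. The loops $\eta_g$ with $g \in D$ come from $\Pi$, and the others bound disks that miss $N$. Thus $\Pi \to \Gamma$ is onto.

\begin{lemma}\label{closelemma}
Every compact subset $C \supset C_0$ of $X_1$ has a neighborhood that embeds in a closed oriented 4--manifold $\Sigma_1$ with the following properties. There are loops $u_1, \dots, u_b$ in $\Sigma_1 - N$ that freely generate $\pi_1(\Sigma_1)$. The group $\pi_1(\Sigma_1 - \Int N)$ is generated by these loops and the image of $\Pi$. Finally, $\chi(\Sigma_1) = 2 - 2b + 2q$.
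\end{lemma}

\begin{proof}
Choose a finite set $D_1 \supset D$ and a finite connected subgraph $\Theta_1 \subset \Theta$ that contains the based loops $\eta_g$ for $g \in D_1$. Let $Y_1$ be the union of $\Theta_1$ and the 2--cells indexed by $D_1$, and let $h_1 \subset \wt h$ be the corresponding subhandlebody. If $D_1$ and $\Theta_1$ are large enough, the double of $h_1$ contains any given compact subset of $\wt X_0$. In this double, add the summands in $\calt$ and remove those in $\cals$. The result $\Sigma_1$ contains a neighborhood of $C$.

By Theorem~\ref{onerelthm}, the $\eta_g$ with $g \in D_1$ form a basis of a free factor of $\pi_1(\Theta)$. By the Kurosh subgroup theorem, this is also a free factor of $\pi_1(\Theta_1)$. Complete these elements to a basis of $\pi_1(\Theta_1)$ by adding $u_1, \dots, u_b$. Then $\pi_1(\Sigma_1) = \pi_1(Y_1)$ is free on the $u_i$. Also $\chi(Y_1) = 1-b$, which gives the formula for $\chi(\Sigma_1)$.

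As above, $\pi_1(\Sigma_1 - \Int N)$ is generated by the images of $\Pi$ and $\pi_1(\Theta_1)$. Each $\eta_g$ with $g \in D_1$ either comes from $\Pi$ or is trivial.
\end{proof}

\subsection*{Step 5: the Arf invariant}
By Lemma~\ref{Xlemma} and Theorem~\ref{stablethm}~(1), a homeomorphism~\eqref{stable} exists for $Q = \cp^2 \# \overline{\cp}{}^2$. We use it to show that $\Arf(K) = 0$.

Choose $C$ to contain the spheres of Lemma~\ref{latticelemma} and their basing paths. Let it also contain homotopies in $X_1 - N$ from their finitely many intersection loops to powers of $\mu$. In $\Sigma_1$, do surgery on circles representing the $u_i$, chosen by general position to miss these spheres and homotopies as well as $N$. The result $\Sigma'$ is simply connected and has $b_2 = 2q$. The spheres have a unimodular intersection matrix, so they form a basis of $H_2(\Sigma')$. They miss $N$, so the generator of $H_2(N)$ is null-homologous and $H_1(\Sigma' - \Int N) = \zz$. The intersection form of the spheres over $\Lambda$ is still $\cale$.

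Remove the 0--handle of $N$ from $\Sigma'$, and let $\Sigma''$ be the 2--fold cover branched over the core of the 2--handle. By~\cite[Lemma 2]{CasGor} and duality, $b_1(\Sigma'') = b_3(\Sigma'') = 0$. An Euler characteristic count gives $b_2(\Sigma'') = 4q$. The $4q$ lifts of our spheres have a unimodular intersection matrix, since $\cale$ is nonsingular. So the intersection form of $\Sigma''$ is unimodular modulo torsion. It follows from duality and the exact sequence of $(\Sigma'', \partial\Sigma'')$ that $|H_1(\partial\Sigma'')| = |\Delta_K(-1)|$ is a square. An odd square is $1$ modulo $8$, so $\Arf(K) = 0$ by~\cite{Lev}.

We can now show that $X$ is spin null-bordant over $Y$. The topological spin bordism groups of a point in degrees two, three and four are $\zz/2$, $0$ and $\zz$. So a class in $\Omega_4^{\rm spin}(Y)$ is determined by its signature and by the Arf invariant of the preimage of the center of the 2--cell. By condition (1), $X - \Int N = W \cup \calh$ maps to the 1--skeleton of $Y$. On $\partial N = M_K$ this map may be taken to be a generator of $[M_K,S^1]$ followed by $\eta$. Extend it by mapping $N$ into the 2--cell. The resulting map $X \to Y$ is an isomorphism on fundamental groups. The preimage of the center is spin bordant to the preimage of a point under $M_K \to S^1$, which we may take to be a capped Seifert surface. Its Arf invariant is $\Arf(K) = 0$.

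Thus $X$ and $X_0$ are both null-bordant. By Theorem~\ref{stablethm}~(2), a homeomorphism~\eqref{stable} exists for $Q = S^2 \times S^2$.

\subsection*{Step 6: surgery}
Carry out Steps 1--3 with $Q = S^2 \times S^2$. The form $\cale$ is even and nonsingular, and it has signature zero. The Wall group $L_4(\Lambda) \cong \zz$ is detected by the signature~\cite{Sha}, so $\cale$ is stably hyperbolic. After enlarging $\calt$ we may assume that it is hyperbolic. Now fix $C_0$ and $\Pi$ as in Step 4.

A hyperbolic basis of $\cale$ consists of spheres $f_1, \dots, f_q, g_1, \dots, g_q$ in $\calo_1$. By Lemma~\ref{farlemma}~(1), they satisfy the hypotheses of Theorem~\ref{spherethm} for the open subset $\calo_0$ of $X_1 - N$. We may therefore assume that the $f_i$ are disjointly embedded in $X_1 - N$, with trivial normal bundles and with geometrically dual spheres that miss $N$.

Let $\calr$ be a finite subset of the kernel of $\Pi \to \Gamma$. Choose $C \supset C_0$ to contain the $f_i$, their duals, and null-homotopies in $X_1 - \Int N$ of the elements of $\calr$. Let $\Sigma_1$ be as in Lemma~\ref{closelemma}. Surgery on the $f_i$ lowers the Euler characteristic by $2q$. Because of the dual spheres, it changes neither $\pi_1(\Sigma_1)$ nor $\pi_1(\Sigma_1 - \Int N)$. Next do surgery on circles in the complement of $N$ that represent $u_1, \dots, u_b$. We obtain a closed simply connected 4--manifold with Euler characteristic two. It is homeomorphic to $S^4$, and it contains $N$.

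Thus $K$ bounds a slice disk with exterior $V = S^4 - \Int N$. By Lemma~\ref{closelemma} the map $\Pi \to \pi_1(V)$ is onto, and by the choice of $C$ it kills $\calr$. This completes the proof of Theorem~\ref{keythm}. \qed

\section{Arbitrary slice disks for $B(K)$}

We close by viewing the original question in terms of $X$. Suppose that $B(K)$ is slice, and let $W$ be the exterior of any pair of slice disks. The construction of Section~\ref{fillingsection} still gives a closed spin manifold $X$ that contains the trace of $K$. It has the homology of $T^2 \times S^2$, and its fundamental group is $\pi_1(W)/\nc{\mu}$, where $\mu$ is the commutator of two meridians of $B(K)$.

If this group is abelian, then it is $\zz^2$, and the classification of Hambleton, Kreck and Teichner~\cite{HKT} shows that $X \cong T^2 \times S^2$. The trace lifts to $\rr^2 \times S^2 \subset S^4$, so $K$ is slice. Thus for $B(K)$ itself, condition (1) of Theorem~\ref{slicethm} can be dropped: {\it $K$ is slice if and only if $B(K)$ bounds slice disks whose group becomes abelian when $\mu$ is killed.}

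The group need not be abelian for every choice of disks, since a disk can be altered by connected sum with a 2--knot. What remains is to decide whether every slice Bing double bounds some pair of disks for which it is abelian. Our methods do not decide this. They also give no information in the smooth category beyond the topological conclusions above, because Step 6 depends on Freedman's theorem.

\begin{thebibliography}{99}

\bibitem{BodNag} H.~Boden and M.~Nagel, {\it Concordance group of virtual knots}, Proc. Amer. Math. Soc. {\bf 145} (2017), 5451--5461.

\bibitem{CasGor} A.~Casson and C.~Gordon, {\it Cobordism of classical knots}, in: \`A la recherche de la topologie perdue, Progr. Math. {\bf 62}, Birkh\"auser, 1986, 181--199.

\bibitem{Cha} J.~C.~Cha, {\it Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers}, J. Eur. Math. Soc. {\bf 12} (2010), 555--610.

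\bibitem{ChaKim} J.~C.~Cha and T.~Kim, {\it Covering link calculus and iterated Bing doubles}, Geom. Topol. {\bf 12} (2008), 2173--2201.

\bibitem{CLR} J.~C.~Cha, C.~Livingston and D.~Ruberman, {\it Algebraic and Heegaard-Floer invariants of knots with slice Bing doubles}, Math. Proc. Cambridge Philos. Soc. {\bf 144} (2008), 403--410.

\bibitem{Cim} D.~Cimasoni, {\it Slicing Bing doubles}, Algebr. Geom. Topol. {\bf 6} (2006), 2395--2415.

\bibitem{CDR} T.~Cochran, C.~Davis and A.~Ray, {\it Injectivity of satellite operators in knot concordance}, J. Topol. {\bf 7} (2014), 948--964.

\bibitem{CHL} T.~Cochran, S.~Harvey and C.~Leidy, {\it Link concordance and generalized doubling operators}, Algebr. Geom. Topol. {\bf 8} (2008), 1593--1646.

\bibitem{CohLyn} D.~Cohen and R.~Lyndon, {\it Free bases for normal subgroups of free groups}, Trans. Amer. Math. Soc. {\bf 108} (1963), 526--537.

\bibitem{ConOrs} A.~Conway and P.~Orson, {\it Abelian invariants of doubly slice links}, arXiv:2101.09121.

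\bibitem{FQ} M.~Freedman and F.~Quinn, {\it Topology of 4-manifolds}, Princeton Math. Series {\bf 39}, Princeton University Press, 1990.

\bibitem{HKT} I.~Hambleton, M.~Kreck and P.~Teichner, {\it Topological 4-manifolds with geometrically two-dimensional fundamental groups}, J. Topol. Anal. {\bf 1} (2009), 123--151.

\bibitem{Har} S.~Harvey, {\it Homology cobordism invariants and the Cochran--Orr--Teichner filtration of the link concordance group}, Geom. Topol. {\bf 12} (2008), 387--430.

\bibitem{JKK} H.~Jung, S.~Kang and S.~Kim, {\it Stabilization and satellite construction of doubly slice links}, arXiv:2110.13634.

\bibitem{Kre} M.~Kreck, {\it Surgery and duality}, Ann. of Math. {\bf 149} (1999), 707--754.

\bibitem{Lev} J.~Levine, {\it Polynomial invariants of knots of codimension two}, Ann. of Math. {\bf 84} (1966), 537--554.

\bibitem{Lyn} R.~Lyndon, {\it Cohomology theory of groups with a single defining relation}, Ann. of Math. {\bf 52} (1950), 650--665.

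\bibitem{Mon} M.~S.~Montgomery, {\it Left and right inverses in group algebras}, Bull. Amer. Math. Soc. {\bf 75} (1969), 539--540.

\bibitem{Ope} OpenAI, {\it A boundary-only obstruction to four-dimensional disk embedding}, preprint, 2026.

\bibitem{PRT} M.~Powell, A.~Ray and P.~Teichner, {\it The 4-dimensional disc embedding theorem and dual spheres}, Selecta Math. (N.S.) {\bf 31} (2025), Paper No.~80.

\bibitem{Sha} J.~Shaneson, {\it Wall's surgery obstruction groups for $G \times \zz$}, Ann. of Math. {\bf 90} (1969), 296--334.

\bibitem{Sta} J.~Stallings, {\it Homology and central series of groups}, J. Algebra {\bf 2} (1965), 170--181.

\bibitem{Swa} R.~Swan, {\it Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. {\bf 237} (1978), 111--120.

\end{thebibliography}

\end{document}
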